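\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title[Direct Products of Arbitrary Graphs]{Isoperimetry, Structure, and Stability in Direct Products of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$, let $a(G)$ be the maximum of $|I|/|N[I]|$ over nonempty independent sets $I$. T\'oth proved that the independence ratio of the direct power $G^n$ tends to $a(G)$ when $a(G)\leq 1/2$. For every graph with $a(G)<1/2$, we show that the independent sets of $G^n$ attaining this ratio are produced by decision trees that examine at most two coordinates at a time; one coordinate does not suffice. We then prove that every independent set of measure $a(G)-\varepsilon$ is within $O(\varepsilon)$ of such a set, uniformly in $n$. When the extremal sets depend on a single coordinate, a sharp vertex isoperimetric inequality for direct products yields the optimal stability exponent. This extends theorems of Alon--Dinur--Friedgut--Sudakov, Brakensiek, and Alon--Defant to arbitrary factors. As an application, we show that for every fixed graph $G$, the independence number of $G^n$ can be computed exactly in time polynomial in $n$.
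\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Graphs in this article are finite and simple, and $\mu$ is the uniform probability measure on the vertex set of the graph at hand. The vertices of the \emph{direct product} $G_1\times\cdots\times G_n$ are the tuples $(x_1,\ldots,x_n)$ with $x_i\in V(G_i)$, and two tuples are joined when they are adjacent in every coordinate. The product of $n$ copies of $G$ is written $G^n$. The \emph{vertex boundary} $\partial S$ consists of the vertices having a neighbor in $S$; it may meet $S$. We put $N[S]=S\cup\partial S$ and call $S$ \emph{dominating} if $N[S]$ is the whole vertex set. The independence number is $\alpha(G)$, and $\beta(G)=\alpha(G)/|V(G)|$.

For $U\subseteq[n]$, let $\overline U=[n]\setminus U$, $G_U=\prod_{i\in U}G_i$, and $V_U=V(G_U)$. (By convention, the empty product is one vertex with a loop.) A set \emph{depends on the coordinates in $U$} if it has the form $Q\times V_{\overline U}$ with $Q\subseteq V_U$. An independent set that depends on one coordinate is a \emph{dictatorship}.

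Independent sets in direct products arise in the study of intersecting families, of Hedetniemi's conjecture and its fractional version \cite{Zhu,ZhuSurvey}, and of the hardness of graph coloring \cite{Brakensiek}. One would like to know how large they can be, what the largest ones look like, and whether the nearly largest ones resemble the largest. The first question has an asymptotic answer for all graphs. Let \[a(G)=\max\left\{\frac{|I|}{|N[I]|}:I\text{ is a nonempty independent set of }G\right\}.\] The lower bound in the next theorem is due to Brown, Nowakowski, and Rall \cite{BNR}, and the upper bound answered a question of Alon and Lubetzky \cite{AL}.

\begin{theorem}[\cite{Toth}]
The limit of $\beta(G^n)$ is $a(G)$ if $a(G)\leq 1/2$ and is $1$ otherwise.
\end{theorem}

Answers to the other two questions have required special factors. Greenwell and Lov\'asz \cite{GL} showed that the maximum independent sets of $K_t^n$ are dictatorships when $t\geq 3$. Following work of Larose and Tardif \cite{LT}, Zhang \cite{Zhang1,Zhang2} determined which products of vertex-transitive graphs share this property. Alon, Dinur, Friedgut, and Sudakov \cite{ADFS} used Fourier analysis to prove stability for powers of cliques and, more generally, of connected nonbipartite regular graphs that attain Hoffman's eigenvalue bound. For cliques, their estimate was improved by Ghandehari and Hatami \cite{GH} and then, through vertex isoperimetry, by Brakensiek \cite{Brakensiek}. Alon and Defant extended Brakensiek's result as follows.

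\begin{theorem}[\cite{AD}]\label{ThmAD}
Let $G$ be a direct product of balanced complete multipartite graphs, and let $t\geq 3$ be the least number of parts in a factor. If $I$ is independent, $\mu(I)=(1-\varepsilon)/t$, and $\varepsilon$ is below an explicit threshold depending on $t$, then some dictatorship $J$ satisfies \[\mu(I\setminus J)\leq 4\varepsilon^{\log t/\log(t/(t-1))}.\]
\end{theorem}

They asked for a stability theorem that allows unbalanced factors. In another direction, the results of \cite{DFR,FR} nearly cover any independent set in a power by an independent set that depends on few coordinates. Those results do not identify the covering set, and the number of coordinates grows as the error shrinks.

In this article, we treat arbitrary factors, for which neither a tight eigenvalue bound nor a compression argument is available. Fix a real number $\lambda>1$, and put $b=1/(1+\lambda)$. Call a graph $G$ \emph{$\lambda$-expanding} if $|\partial I|\geq\lambda|I|$ for every independent set $I$; equivalently, $a(G)\leq b$. An independent set is \emph{tight} if $|\partial I|=\lambda|I|$. In particular, the empty set is tight. T\'oth showed that products of $\lambda$-expanding graphs are $\lambda$-expanding, and every graph with $a(G)<1/2$ fits this setting with $b=a(G)$. Our main result is the following.

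\begin{theorem}\label{ThmStab}
For every $\lambda>1$ and every $m$, there is a constant $C$ with the following property. Let $G=\prod_{i=1}^nG_i$, where each $G_i$ is $\lambda$-expanding and has at most $m$ vertices. For every independent set $I$ of $G$, there is a tight set $J$ such that \[|I\triangle J|\leq C\,(|\partial I|-\lambda|I|).\] In particular, if $\mu(I)\geq b-\varepsilon$, then $\mu(I\triangle J)\leq C\varepsilon/b$.
\end{theorem}

The proof has two main ingredients. The first, proved in Section \ref{Structure}, identifies the tight sets. We may assume that the factors are connected, since the components of the product are the products of their components. Adapting Zhang's terminology, we call a connected $\lambda$-expanding graph \emph{primitive} if each of its nonempty tight sets is dominating.

\begin{theorem}\label{ThmStruct}
Let $G=\prod_{i=1}^nG_i$, where each $G_i$ is connected and $\lambda$-expanding.
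\begin{enumerate}[(a)]
\item Every nonempty tight set of $G$ contains a nonempty tight set that depends on at most two coordinates.
\item If $P$ is a tight set that depends on at most two coordinates, then every component of $G-N[P]$ has the form $\prod_{i=1}^nG_i'$, where $G_i'$ is a connected $\lambda$-expanding induced subgraph of $G_i$.
\item If every $G_i$ is primitive, then every nonempty tight set of $G$ is a dominating dictatorship.
\end{enumerate}
\end{theorem}

This gives a complete recursive description. Choose a tight set $P$ on at most two coordinates, delete $N[P]$, and in each remaining component either stop or repeat. By Theorem \ref{ThmStruct} and Lemma \ref{LemTight}(a), the sets obtained in this way are exactly the tight sets of $G$.

\begin{remark}
Two coordinates are needed. Let $G$ consist of disjoint triangles $\Delta_1=\{u_1,v_1,w_1\}$ and $\Delta_2=\{u_2,v_2,w_2\}$ together with the edge $w_1w_2$. This graph is $2$-expanding. The set \[(\{u_1\}\times\Delta_1)\cup(\{u_2\}\times\Delta_2)\cup(\Delta_1\times\{u_2\})\cup(\Delta_2\times\{u_1\})\] is independent in $G^2$ and has measure $1/3$, so it is tight. It contains no nonempty dictatorship.
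\end{remark}

The second ingredient is an isoperimetric inequality. For a graph with $a(G)\leq 1/2$, define \[\eta(G)=\min\left\{\frac{\log\mu(S)}{\log\mu(\partial S)}:S\neq\emptyset,\ \partial S\neq V(G)\right\}.\] This is the largest exponent $\eta$ such that $\mu(S)\leq\mu(\partial S)^\eta$ for all $S$. By Lemma \ref{LemDefect}, we have $\eta(G)\geq 1$, and $\eta(G)>1$ if $G$ is connected and $\lambda$-expanding. Let $\Phi(G,\nu)=\min\{\mu(\partial S):\mu(S)\geq\nu\}$. We prove the next theorem in Section \ref{Iso}.

\begin{theorem}\label{ThmIso}
If $a(G_i)\leq 1/2$ for all $i$, then $\eta(G_1\times\cdots\times G_n)=\min_i\eta(G_i)$. Moreover, if $a(G)\leq 1/2$ and $0<\nu\leq 1$, then \[\nu^{1/\eta(G)}\leq\inf_n\Phi(G^n,\nu)\leq|V(G)|\,\nu^{1/\eta(G)}.\]
\end{theorem}

A complete multipartite graph $H$ with $\beta=\beta(H)\leq 1/2$ has $\eta(H)=\log\beta/\log(1-\beta)$, so this contains the power-law inequality of \cite{AD}. Combining the three theorems gives the following corollaries.

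\begin{corollary}\label{CorPrim}
Let $G_1,\ldots,G_n$ be primitive graphs with at most $m$ vertices each, at least one of which has a nonempty tight set. If $I$ is independent in $\prod_iG_i$ and $\mu(I)=b-\varepsilon$, then there is a dictatorship $J$ of measure $b$ such that \[\mu(I\setminus J)\leq C\varepsilon^{\min_i\eta(G_i)},\] where $C$ depends only on $\lambda$ and $m$.
\end{corollary}

Every complete multipartite graph with $\beta(H)\leq b$ is primitive, so this gives a stability theorem of the kind that Alon and Defant asked for. For powers of one graph, the obvious necessary condition for stability turns out to be sufficient.

\begin{corollary}\label{CorPower}
Suppose $\beta(G)<1/2$ and every maximum independent set of $G^2$ is a dictatorship. Then $\beta(G^n)=\beta(G)$ for all $n$. There is a constant $C=C(G)$ such that whenever $I$ is independent in $G^n$ and $\mu(I)=\beta(G)-\varepsilon$, some dictatorship $J$ of measure $\beta(G)$ satisfies $\mu(I\setminus J)\leq C\varepsilon^{\eta(G)}$. The exponent $\eta(G)$ cannot be increased.
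\end{corollary}

In general, $\beta(G^n)$ need not reach its limit, and the maximum independent sets of $G^n$ need not be tight. Our methods still lead to an exact recursion for them, which we give in Section \ref{Exact}. The following consequence needs no hypothesis on $G$.

\begin{theorem}\label{ThmExact}
For every graph $G$, there is an algorithm that computes $\alpha(G^n)$ in time polynomial in $n$.
\end{theorem}

Section \ref{Defect} develops the counting tools used throughout. We prove Theorem \ref{ThmStab} and the corollaries in Section \ref{Proof}, postponing the two ingredients to Sections \ref{Iso} and \ref{Structure}.

\section{The Defect of a Set}\label{Defect}

We need to measure how far a set is from being tight even when it is not independent. For $S\subseteq V(G)$, let $S^\circ=S\setminus\partial S$ be the set of isolated vertices of $S$, and define the \emph{defect} \[d(S)=|\partial S\setminus S|-\lambda|S\setminus\partial S|.\] For an independent set $I$, we have $d(I)=|\partial I|-\lambda|I|$.

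\begin{lemma}\label{LemDefect}
Let $G$ be $\lambda$-expanding, and let $S\subseteq V(G)$.
\begin{enumerate}[(a)]
\item We have $d(S)\geq 0$. If $d(S)=0$, then $S^\circ$ is tight and $\partial S\setminus S=\partial(S^\circ)$.
\item Suppose $G$ is connected and $\emptyset\neq S\neq V(G)$. Then $|\partial S|>|S|$, and $d(S)=0$ implies $S^\circ\neq\emptyset$.
\end{enumerate}
Part (a) also holds for $\lambda=1$, so $a(G)\leq 1/2$ implies $|\partial S|\geq|S|$.
\end{lemma}

\begin{proof}
The set $S^\circ$ is independent, and $\partial(S^\circ)\subseteq\partial S\setminus S$. This proves (a). If $d(S)=0$ and $S^\circ=\emptyset$, then $\partial S\subseteq S$, which is impossible in the setting of (b). Hence $|\partial S|-|S|=d(S)+(\lambda-1)|S^\circ|>0$.
\end{proof}

Each component of a $\lambda$-expanding graph is $\lambda$-expanding and therefore nonbipartite. We will often use the fact that a product of connected nonbipartite graphs is connected \cite{Weichsel}.

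\begin{lemma}\label{LemTight}
Let $G$ be $\lambda$-expanding.
\begin{enumerate}[(a)]
\item If $Q$ is tight, then $G-N[Q]$ is $\lambda$-expanding, and a set $X\subseteq V(G)\setminus N[Q]$ is tight in $G-N[Q]$ if and only if $Q\cup X$ is tight in $G$.
\item If $Q,Q'$ are tight and $Q\cup Q'$ is independent, then $Q\cap Q'$ is tight and $N[Q\cap Q']=N[Q]\cap N[Q']$.
\item Let $(Q_y)$ be tight sets indexed by the vertices of a connected graph, and suppose $Q_y\cup Q_{y'}$ is independent whenever $y\sim y'$. Then $\bigcap_yQ_y$ is tight and $N[\bigcap_yQ_y]=\bigcap_yN[Q_y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), if $X$ is independent, then $d(Q\cup X)$ equals the defect of $X$ in $G-N[Q]$. For (b), we have \[|Q|+|Q'|=b\,|N[Q\cup Q']|+b\,|N[Q]\cap N[Q']|\geq|Q\cup Q'|+b\,|N[Q\cap Q']|\geq|Q\cup Q'|+|Q\cap Q'|,\] so equality holds throughout. For (c), list the indices so that each one after the first has an earlier neighbor, and apply (b) repeatedly.
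\end{proof}

Now let $G=\prod_{i=1}^nG_i$ and $U\subseteq[n]$. Define $\partial_US$ to be the set of all $y$ for which some $x\in S$ satisfies $x_i\sim y_i$ for $i\in U$ and $x_i=y_i$ for $i\notin U$. Then $\partial_{[n]}=\partial$, and $\partial_U\partial_T=\partial_{T\cup U}$ when $T$ and $U$ are disjoint. We abbreviate $\partial_{\{i\}}$ to $\partial_i$. If $I$ is independent, then
\begin{equation}\label{EqDisjoint}
\partial_UI\cap\partial_{\overline U}I=\emptyset,
\end{equation}
since a common element would come from two adjacent vertices of $I$.

The \emph{$U$-fibers} of $S$ are the sets $\{x\in V_U:(x,y)\in S\}$ for $y\in V_{\overline U}$. The sum of their defects in $G_U$ is \[d_U(S)=|\partial_US\setminus S|-\lambda|S\setminus\partial_US|.\] The next lemma recasts T\'oth's argument \cite{Toth}, which builds on that of Zhu \cite{Zhu}, so as to retain an error term.

\begin{lemma}\label{LemChain}
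If $T,U\subseteq[n]$ are disjoint, then \[d_{T\cup U}(S)\geq d_T(S)+d_U(\partial_TS)+(\lambda-1)\,|\partial_TS\setminus(S\cup\partial_{T\cup U}S)|.\] If every $G_i$ is $\lambda$-expanding, then $0\leq d_U(S)\leq d(S)$ for all $U$ and $S$, so $G$ is $\lambda$-expanding.
\end{lemma}

\begin{proof}
Record whether a vertex belongs to each of $S$, $\partial_TS$, and $\partial_{T\cup U}S$, in this order. Its contribution to $d_{T\cup U}(S)-d_T(S)-d_U(\partial_TS)$ is $\lambda-1$ if the pattern is $(0,1,0)$ or $(1,0,1)$, and it is $0$ otherwise. This proves the inequality. Lemma \ref{LemDefect} gives $d_{\{i\}}\geq 0$, so $d_U\geq 0$ by induction on $|U|$. Applying the inequality to $U$ and $\overline U$ gives $d_U(S)\leq d(S)$.
\end{proof}

\section{The Proof of the Stability Theorem}\label{Proof}

Fix $\lambda$ and $m$. Let $\mathcal F$ be the finite set of connected $\lambda$-expanding graphs with at most $m$ vertices, and call a product of members of $\mathcal F$ an \emph{$\mathcal F$-product}. We may assume $\mathcal F$ is nonempty. Let $\eta>1$ be the least value of $\eta(\cdot)$ on $\mathcal F$. By Theorem \ref{ThmIso}, every $\mathcal F$-product satisfies
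\begin{equation}\label{EqIso}
\mu(S)\leq\mu(\partial S)^\eta\quad\text{for all }S.
\end{equation}

The plan is to show that a set of small defect almost contains a tight set $P$ on two coordinates, to pay for the error inside $N[P]$ out of the defect, and to apply induction outside $N[P]$. The payment comes from the following lemma; isoperimetry is used in a similar way in \cite{Brakensiek,EKL}. For $S\subseteq V(F\times H)$, we call $S_x=\{y:(x,y)\in S\}$ a \emph{row} of $S$ and $S^y=\{x:(x,y)\in S\}$ a \emph{column}.

\begin{lemma}\label{LemBoot}
Let $F$ be any graph, and suppose $H$ satisfies \eqref{EqIso}. If $I$ and $P=Q\times V(H)$ are independent sets of $F\times H$, then \[\mu(I\cap\partial P)\leq\mu(\partial P\setminus\partial I)\leq\big(|V(F)|\,\mu(P\setminus I)\big)^\eta.\]
\end{lemma}

\begin{proof}
The first inequality holds because $I\cap\partial I=\emptyset$. Let $w\in\partial Q$, and choose a neighbor $x\in Q$ of $w$. The set $Z=V(H)\setminus(\partial I)_w$ has no neighbor in $I_x$, so $\mu(\partial Z)\leq 1-\mu(I_x)\leq|V(F)|\,\mu(P\setminus I)$. Now apply \eqref{EqIso} to $Z$, and sum over $w$.
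\end{proof}

For a set $S$ in a product, let $\Inf_i(S)$ be the fraction of its $\{i\}$-fibers that are neither empty nor full, and let $\Inf(S)=\sum_i\Inf_i(S)$. We use Friedgut's junta theorem \cite{Friedgut} in the following form; see \cite[Section 10.3]{ODonnell}. (Factors of different sizes can be blown up to the common size $m!$.)

\begin{theorem}[\cite{Friedgut}]\label{ThmJunta}
For all $m$, $K$, and $\gamma>0$, there is an integer $j$ with the following property. If $S$ is a subset of a product of sets of size at most $m$ and $\Inf(S)\leq K$, then $\mu(S\triangle S')\leq\gamma$ for some set $S'$ that depends on at most $j$ coordinates.
\end{theorem}

We cannot bound $\Inf(I)$ itself, so we first pass to a nearby set. Dinur and Friedgut \cite{DF} combine Russo's formula with Theorem \ref{ThmJunta} in a related way for intersecting families.

\begin{lemma}\label{LemJunta}
For every $\gamma>0$, there exist $j$ and $\varepsilon>0$ such that the following holds. If $I$ is independent in an $\mathcal F$-product $G$ and $d(I)\leq\varepsilon|V(G)|$, then $\mu(I\triangle S')\leq\gamma$ for some set $S'$ that depends on at most $j$ coordinates.
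\end{lemma}

\begin{proof}
Choose an integer $k\geq\max\{2,24/\gamma\}$, and put $\varepsilon=(\lambda-1)/k^2$. Let $T$ be a random set containing each coordinate independently with probability $t$, and let $\phi(t)=\mathbb E\,\mu(\partial_TI)$. By Lemma \ref{LemDefect}(b), every set $S$ satisfies $\mu(\partial_iS)-\mu(S)\geq\Inf_i(S)/m$. Also $\Inf_i(\partial_iS)\leq\Inf_i(S)$, since empty and full fibers are preserved by $\partial_i$. Therefore \[\phi'(t)=\sum_i\mathbb E\big[\mu(\partial_{T\cup\{i\}}I)-\mu(\partial_{T\setminus\{i\}}I)\big]\geq\frac1m\sum_i\mathbb E\Inf_i(\partial_{T\setminus\{i\}}I)\geq\frac1m\,\mathbb E\Inf(\partial_TI).\] As $0\leq\phi\leq 1$, we can fix $t\in(0,1/k)$ with $\phi'(t)\leq k$. Then $\mathbb E\Inf(\partial_TI)\leq mk$.

Since $kt<1$, there are pairwise disjoint random sets $T_1,\ldots,T_k$, each distributed as $T$. Let $M_r=\partial_{T_r}I\setminus I$. Given $r\neq s$, put $U=\overline{T_s}\supseteq T_r$. By \eqref{EqDisjoint}, the set $M_s$ avoids $\partial_UI$, so Lemma \ref{LemChain} gives \[|M_r\cap M_s|\leq|\partial_{T_r}I\setminus(I\cup\partial_UI)|\leq\frac{d_U(I)}{\lambda-1}\leq\frac{|V(G)|}{k^2}.\] Hence $\sum_r\mu(M_r)\leq 2$. Because $d_T(I)\geq 0$, we have $|I\setminus\partial_TI|\leq|\partial_TI\setminus I|$, and it follows that $\mathbb E\,\mu(I\triangle\partial_TI)\leq 4/k$.

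By Markov's inequality, some $T$ satisfies both $\Inf(\partial_TI)\leq 3mk$ and $\mu(I\triangle\partial_TI)\leq 12/k\leq\gamma/2$. Apply Theorem \ref{ThmJunta} to $\partial_TI$ with error $\gamma/2$.
\end{proof}

\begin{lemma}\label{LemFirst}
For every $\gamma>0$, there exists $\varepsilon\in(0,1]$ such that the following holds. If $I$ is independent in an $\mathcal F$-product and $d(I)<\varepsilon|I|$, then $\mu(P\setminus I)\leq\gamma$ for some nonempty tight set $P$ that depends on at most two coordinates.
\end{lemma}

\begin{proof}
Since $\varepsilon\leq 1$, we have $\mu(\partial I)<(\lambda+1)\mu(I)$. By \eqref{EqIso}, this forces $\mu(I)>\delta$, where $\delta=(\lambda+1)^{-\eta/(\eta-1)}$. We also have $\mu(I)<1/2$, and we may assume $\gamma<\delta$.

If $\varepsilon$ is small enough, Lemma \ref{LemJunta} provides a nonempty set $U$ of at most $j=j(\gamma)$ coordinates and a set $X\subseteq V_U$ such that $\mu(I\triangle(X\times V_{\overline U}))\leq\gamma/4$. At least half of the $U$-fibers $S$ of $I$ satisfy $\mu(S\triangle X)\leq\gamma/2$. The defects of the $U$-fibers are nonnegative, and by Lemma \ref{LemChain} their average is at most $\varepsilon m^j$. There are only finitely many $\mathcal F$-products with at most $j$ factors, so the positive defects of their subsets are bounded away from $0$. Thus, after decreasing $\varepsilon$, more than half of the fibers have defect exactly $0$.

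We can therefore choose a fiber $S$ with $d(S)=0$ and $\mu(I\triangle(S\times V_{\overline U}))\leq\gamma$. Since $\gamma<\mu(I)<1/2$, this fiber is neither empty nor full. By Lemma \ref{LemDefect}, $S^\circ$ is a nonempty tight set of $G_U$. Theorem \ref{ThmStruct}(a) now gives a set $P\subseteq S\times V_{\overline U}$ of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStab}]
Both sides of the desired inequality add over components, so we may assume $G$ is an $\mathcal F$-product. Choose $\gamma>0$ so that
\begin{equation}\label{EqGamma}
(\lambda+2)(m^2\delta)^\eta\leq(\lambda-1)\delta\quad\text{whenever }0\leq\delta\leq\gamma.
\end{equation}
Take $\varepsilon$ from Lemma \ref{LemFirst}, and set $C=1/\varepsilon\geq 1$. We use induction on $|V(G)|$.

If $d(I)\geq\varepsilon|I|$, take $J=\emptyset$. Otherwise, let $P$ be the set given by Lemma \ref{LemFirst}, and put \[\delta=\mu(P\setminus I),\qquad E=(m^2\delta)^\eta|V(G)|,\qquad R=V(G)\setminus N[P].\] Let $d'$ be the defect of $I\cap R$ in $G[R]$. Apply Lemma \ref{LemBoot}, with $F$ the product of the one or two factors on which $P$ depends. We obtain \[|\partial I|\geq|\partial(I\cap R)\cap R|+|\partial P|-E\quad\text{and}\quad|I|\leq|I\cap R|+|P|-|P\setminus I|+E.\] Using the tightness of $P$ and then \eqref{EqGamma}, we find that
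\begin{equation}\label{EqPeel}
d(I)\geq d'+\lambda|P\setminus I|-(\lambda+1)E\geq d'+|P\setminus I|+E\geq d'+|(I\triangle P)\setminus R|.
\end{equation}

By Theorem \ref{ThmStruct}(b), each component of $G[R]$ is an $\mathcal F$-product with fewer vertices than $G$. By induction, $G[R]$ has a tight set $J'$ with $|(I\cap R)\triangle J'|\leq Cd'$. The set $J=P\cup J'$ is tight by Lemma \ref{LemTight}(a), and \eqref{EqPeel} gives $|I\triangle J|\leq Cd(I)$. The last assertion of the theorem follows because $d(I)\leq|V(G)|-|I|/b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPrim}]
A dictatorship of measure $b$ exists, so by enlarging $C$ we may assume $\varepsilon$ is small. Theorem \ref{ThmStab} gives a tight set $J$ with $\mu(I\triangle J)=O(\varepsilon)$, and $J$ is then nonempty. By Theorem \ref{ThmStruct}(c), $J$ is a dominating dictatorship, so $\mu(J)=b$ and $I\setminus J=I\cap\partial J$. Apply Lemma \ref{LemBoot} with the exponent $\min_i\eta(G_i)$, as Theorem \ref{ThmIso} permits.
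\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPower}]
Write $V=V(G)$ and $\beta=\beta(G)$. The hypothesis implies $\beta(G^2)=\beta$. Let $Y$ be a maximum independent set of $G$, and let $X$ be any nonempty independent set with $|X|\geq\beta|N[X]|$. The set $(X\times V)\cup((V\setminus N[X])\times Y)$ is independent and has measure at least $\beta$, so it is a dictatorship. This forces $N[X]=V$. Consequently $a(G)=\beta$, and every nonempty tight set for $b=\beta$ is dominating. If $G$ were disconnected, the trace of $Y$ on some component would be a nondominating choice of $X$. Thus $G$ is primitive, and Corollary \ref{CorPrim} applies.

For sharpness, let $S$ attain the minimum defining $\eta(G)$, and choose $v\notin Y$. Put \[J=Y\times V^{n-1},\qquad Z=\{v\}\times S^{n-1},\qquad I=Z\cup(J\setminus\partial Z).\] Then $I$ is independent and $\beta-\mu(I)\leq\mu(\partial S)^{n-1}$, whereas $\mu(I\setminus J)=\mu(\partial S)^{(n-1)\eta(G)}/|V|$. Every other dictatorship $J'$ of measure $\beta$ has $\mu(I\setminus J')\geq|V|^{-2}-o(1)$ as $n\to\infty$.
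\end{proof}

\section{Vertex Isoperimetry}\label{Iso}

The proof of Theorem \ref{ThmIso} adapts the classical layer-cake argument by which an isoperimetric inequality implies a Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{ThmIso}]
Suppose $\eta\geq 1$ and the inequality $\mu(\partial X)\geq\mu(X)^{1/\eta}$ holds for all sets $X$ in each of $G$ and $H$. Given $S\subseteq V(G\times H)$, define $f(x)=\mu(S_x)^{1/\eta}$ and $L_t=\{x\in V(G):f(x)>t\}$. If $x'\sim x$, then $(\partial S)_{x'}\supseteq\partial(S_x)$, so $\mu((\partial S)_{x'})\geq f(x)$. Hence every $x'\in\partial L_t$ satisfies $\mu((\partial S)_{x'})>t$. By Minkowski's inequality in $L^\eta(\mu)$, \[\mu(\partial S)\geq\int_0^1\mu(\partial L_t)\,dt\geq\int_0^1\|\mathbf 1_{L_t}\|_\eta\,dt\geq\left\|\int_0^1\mathbf 1_{L_t}\,dt\right\|_\eta=\|f\|_\eta=\mu(S)^{1/\eta}.\] Induction gives $\eta(\prod_iG_i)\geq\min_i\eta(G_i)$, and sets that depend on one coordinate give the reverse inequality.

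The lower bound on $\Phi(G^n,\nu)$ follows. For the upper bound, let $S$ attain the minimum defining $\eta(G)$, and choose $k\geq 0$ with $\mu(S)^{k+1}<\nu\leq\mu(S)^k$. The set $S^k\times V(G)$ has measure at least $\nu$ in $G^{k+1}$. Its boundary has measure $\mu(\partial S)^k\leq|V(G)|\,\mu(\partial S)^{k+1}\leq|V(G)|\,\nu^{1/\eta(G)}$.
\end{proof}

\section{The Structure of Tight Sets}\label{Structure}

We now prove Theorem \ref{ThmStruct}, using only Section \ref{Defect}. In the first three lemmas, $G$ and $H$ are connected $\lambda$-expanding graphs, and $I$ is a tight set of $G\times H$. Since $d(I)=0$, Lemma \ref{LemChain} shows that
\begin{equation}\label{EqInside}
\partial_1I\cup\partial_2I\subseteq N[I].
\end{equation}
It also shows that every row of $I$, every column of $I$, and every row of $\partial_1I$ has defect $0$.

\begin{lemma}\label{LemPartition}
The set $N[I]$ is the disjoint union of $\partial_1I$ and $\partial_2I$.
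\end{lemma}

\begin{proof}
The two sets are disjoint by \eqref{EqDisjoint}. Since $d_{\{i\}}(I)=0$, we have $|\partial_iI|=\lambda|I|-(\lambda-1)|I\cap\partial_iI|$ for $i=1,2$. Thus \[|\partial_1I|+|\partial_2I|\geq 2\lambda|I|-(\lambda-1)|I|=|N[I]|,\] and \eqref{EqInside} finishes the proof.
\end{proof}

\begin{lemma}\label{LemBox}
Every component of $(G\times H)-N[I]$ has the form $G'\times H'$, where $G'$ and $H'$ are connected $\lambda$-expanding induced subgraphs of $G$ and $H$.
\end{lemma}

\begin{proof}
Let $R$ be the complement of $N[I]$. We claim that if $(x,y)$ and $(x',y')$ are adjacent vertices in $R$, then $(x,y')\in R$. Indeed, $(x,y')\in\partial_1I$ would give $(x,y)\in\partial I$, and $(x,y')\in\partial_2I$ would give $(x',y')\in\partial I$. The claim now follows from Lemma \ref{LemPartition}.

Let $(x_0,y_0),\ldots,(x_k,y_k)$ be a walk in $R$. Then $(x_i,y_j)\in R$ for all $i\leq j$. This follows by induction on $j-i$, applying the claim to $(x_i,y_{j-1})$ and $(x_{i+1},y_j)$. Hence, if $K$ is a component of $R$ and its projections induce $G'$ and $H'$, then $G'\times H'$ lies in $R$.

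By Lemma \ref{LemTight}(a), $K$ is $\lambda$-expanding and so is nonbipartite. Therefore $G'$ and $H'$ are connected and nonbipartite. Their product is connected and contains $K$, so it equals $K$. Applying the expansion of $K$ to dictatorships shows that $G'$ and $H'$ are $\lambda$-expanding.
\end{proof}

\begin{lemma}\label{LemRows}
Let $A=\{x\in V(G):I_x=V(H)\}$. Then $A$ is tight in $G$. If $I\neq\emptyset$ and $A=\emptyset$, then $(I_x)^\circ\neq\emptyset$ for every $x\in V(G)$.
\end{lemma}

\begin{proof}
For $y\in V(H)$, the set $Q_y=(I^y)^\circ$ is tight by Lemma \ref{LemDefect}(a). If $y\sim y'$, there are no edges between $I^y$ and $I^{y'}$, so $Q_y\cup Q_{y'}$ is independent. For the same reason, a vertex belonging to every column is isolated in every column. Thus $A=\bigcap_yQ_y$. By Lemma \ref{LemTight}(c), $A$ is tight and $N[A]=\bigcap_yN[Q_y]$.

Suppose that $I\neq\emptyset$, that $A=\emptyset$, and that some row has no isolated vertex. By Lemma \ref{LemDefect}(b), that row is empty. As $G$ is connected, we can choose $x$ such that $I_x=\emptyset$ while some neighbor of $x$ has a nonempty row. The set $Z=(\partial_1I)_x$ is then nonempty and has defect $0$. By \eqref{EqInside}, \[Z^\circ=(\partial_1I\setminus\partial I)_x\subseteq I_x=\emptyset,\] so $Z=V(H)$. For every $y$, Lemma \ref{LemDefect}(a) now gives $x\in\partial(I^y)\setminus I^y=\partial Q_y$. Hence $x\in N[A]$, contradicting $A=\emptyset$.
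\end{proof}

The next lemma is the reason that two coordinates suffice. A \emph{line} in a product of three graphs is a set obtained by fixing two of the coordinates.

\begin{lemma}\label{LemLine}
If $G_1,G_2,G_3$ are connected and $\lambda$-expanding, then every nonempty tight set $I$ of $G_1\times G_2\times G_3$ contains a line.
\end{lemma}

\begin{proof}
Suppose not, and view the graph as $G_1\times H$ with $H=G_2\times G_3$. By Lemma \ref{LemRows}, $P_x=(I_x)^\circ$ is a nonempty tight set of $H$ for each $x\in V(G_1)$. If $x\sim x'$, then $P_x\cup P_{x'}$ is independent.

Let $Q$ be a minimal nonempty tight subset of one of the sets $P_x$. The graph induced by $N[Q]$ is connected, since its components would otherwise split $Q$ into smaller tight sets. Moreover, $Q$ has no full row or column in $G_2\times G_3$, because $I$ contains no line. Applying Lemma \ref{LemRows} in both directions, we see that $Q$ projects onto $V(G_2)$ and onto $V(G_3)$.

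Suppose $Q\subseteq P_x$ and $x'\sim x$. By Lemma \ref{LemTight}(b) and minimality, either $Q\subseteq P_{x'}$ or $N[Q]\cap N[P_{x'}]=\emptyset$. In the second case, $N[Q]$ lies in a single component of $H-N[P_{x'}]$. That component is a product by Lemma \ref{LemBox}, and both of its projections are full, so it is all of $H$. This is impossible because $P_{x'}\neq\emptyset$. Thus $Q\subseteq P_{x'}$. Since $G_1$ is connected, we conclude that $V(G_1)\times Q\subseteq I$, so $I$ contains a line after all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmStruct}]
We prove (a) by induction on $n$, the cases $n\leq 2$ being trivial. Let $I$ be a nonempty tight set, and apply Lemma \ref{LemLine} to $G_1$, $G_2$, and $G_3\times\cdots\times G_n$. We find a nonempty proper subset $T$ of $[n]$ such that some $T$-fiber of $I$ is full. Lemma \ref{LemRows} gives a nonempty tight set $A$ of $G_{\overline T}$ with $A\times V_T\subseteq I$. Now apply the induction hypothesis to $A$.

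For (b), write $P=Q\times V_{\overline U}$ with $1\leq|U|\leq 2$. The components of $G-N[P]$ are the graphs $K\times G_{\overline U}$, where $K$ is a component of $G_U-N[Q]$. Apply Lemma \ref{LemTight}(a) if $|U|=1$ and Lemma \ref{LemBox} if $|U|=2$.

For (c), let $Q\times V_{\overline U}$ be the subset of $I$ provided by (a), and suppose $|U|=2$. Lemma \ref{LemPartition} gives $Q\subseteq\partial_1Q\cup\partial_2Q$, so some row or column $S$ of $Q$ has a nonisolated vertex. That vertex is outside $N[S^\circ]$, so primitivity forces $S^\circ=\emptyset$. By Lemma \ref{LemDefect}(b), $S$ is full, and Lemma \ref{LemRows} reduces us to the case $|U|=1$. In that case $Q$ is dominating, and hence $I=Q\times V_{\overline U}$.
\end{proof}

\section{Independence Numbers of Powers}\label{Exact}

We return to the notation of Section \ref{Proof}. To prove Theorem \ref{ThmExact}, we first show that for a maximum independent set, the approximate containment in Lemma \ref{LemFirst} becomes exact. We allow one exceptional factor that need not be $\lambda$-expanding.

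\begin{lemma}\label{LemExact}
For all $\lambda>1$ and $m$, there exists $n_0$ with the following property. Let $F$ be a connected graph with at most $m$ vertices, and let $H$ be an $\mathcal F$-product in which at least $n_0$ factors have a nonempty tight set. Let $I$ be a maximum independent set of $F\times H$.
\begin{enumerate}[(a)]
\item If $F$ is $\lambda$-expanding, then $I$ contains a nonempty tight set that depends on at most two coordinates, where $F$ counts as one coordinate.
\item If $F$ is not $\lambda$-expanding, then $I\supseteq Q\times V(H)$ for some nonempty independent set $Q$ of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $n_0\to\infty$ with $\lambda$ and $m$ fixed. Choose nonempty tight sets $Q_1,\ldots,Q_{n_0}$ in $n_0$ factors of $H$. As in \cite{BNR}, consider the vertices $y$ for which the first index $i$ with $y_i\in N[Q_i]$ exists and satisfies $y_i\in Q_i$. They form an independent set of measure at least $b(1-(1-1/m)^{n_0})$. Thus $\beta(H)\geq b-o(1)$.

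It suffices to find a set $P$ of the stated form with $\delta=\mu(P\setminus I)=o(1)$. Indeed, the set $P\cup(I\setminus N[P])$ is independent, and by Lemma \ref{LemBoot} its measure is at least $\mu(I)+\delta-(m^2\delta)^\eta$. For small $\delta$, maximality then forces $\delta=0$. In case (a), we have $\mu(I)\geq b-o(1)$, so $d(I)=o(|I|)$, and Lemma \ref{LemFirst} supplies $P$.

In case (b), put $g(X)=|X|-b|N[X]|$ for independent sets $X$ of $F$. The maximum $D$ of $g$ is positive; call $X$ \emph{optimal} if $g(X)=D$. Take an optimal $X$ and a maximum independent set $Y$ of $H$. The independent set $(X\times V(H))\cup((V(F)\setminus N[X])\times Y)$ shows that
\begin{equation}\label{EqLower}
|I|/|V(H)|\geq D+b|V(F)|-o(1).
\end{equation}

For an upper bound, we use the decomposition of Zhang and Zhu \cite{Zhang2,Zhu}. Regard $F\times H$ as a product of two factors, and let $A=I\setminus\partial_1I$ and $B=I\cap\partial_1I$. We have $\partial_1A\cap I=\emptyset$ and $\partial_2B\subseteq\partial I$. Together with \eqref{EqDisjoint}, this shows that the four sets $A,\partial_1A,B,\partial_2B$ are pairwise disjoint. In particular, the rows of $B$ are independent in $H$, so $|B|\leq b|B\cup\partial_2B|$. Hence \[|I|\leq|A|+b\big(|V(F)||V(H)|-|A\cup\partial_1A|\big)=b|V(F)||V(H)|+\sum_{y\in V(H)}g(A^y).\] Only finitely many values of $g$ can occur. Comparison with \eqref{EqLower} therefore shows that the set $Y_0$ of those $y$ for which $A^y$ is not optimal has measure $o(1)$.

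If $X,X'$ are optimal and $X\cup X'$ is independent, then $g(X\cap X')+g(X\cup X')\geq 2D$, so $X\cap X'$ is optimal. Thus each optimal set contains a unique minimal optimal set, which is nonempty, and $X$ and $X'$ contain the same one. Let $Y_Q$ be the set of $y\notin Y_0$ for which $Q$ is the minimal optimal subset of $A^y$. Since $A^y\cup A^{y'}$ is independent when $y\sim y'$, we have $\partial Y_Q\subseteq Y_Q\cup Y_0$. Choose $Q$ with $\mu(Y_Q)\geq 2^{-m-1}$. By \eqref{EqIso}, \[\mu(Y_Q)^{1/\eta}\leq\mu(Y_Q)+o(1),\] which forces $\mu(Y_Q)=1-o(1)$. As $Q\times Y_Q\subseteq I$, we may take $P=Q\times V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExact} when $a(G)<1/2$]
Let $m=|V(G)|$, and let $b_1>\cdots>b_r$ be the values below $1/2$ that $a$ takes on connected graphs with at most $m$ vertices. Let $\mathcal F_s$ consist of those graphs for which $a\leq b_s$, and put $\mathcal F_{r+1}=\emptyset$. We prove the following statement by downward induction on $s$.

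\smallskip\noindent
\emph{For every fixed $M$, the numbers $\alpha(F\times H)$, where $|V(F)|\leq M$ and $H$ is a product of $n$ members of $\mathcal F_s$, can be computed in time polynomial in $n$.}
\smallskip

For $s=r+1$, there are only finitely many instances. Let $s\leq r$, and take $n_0$ from Lemma \ref{LemExact} with $b=b_s$ and with $\max\{m,M\}$ in place of $m$. An instance is specified by $F$ and by the multiplicities of the factors of $H$, so there are polynomially many instances. We evaluate them in increasing order of their numbers of vertices.

If $F$ is disconnected, we add the values for its components. If fewer than $n_0$ factors of $H$ have $a=b_s$, we absorb those factors into $F$ and use the statement for $s+1$, with $Mm^{n_0}$ in place of $M$. Otherwise, Lemma \ref{LemExact} gives
\begin{equation}\label{EqRec}
\alpha(F\times H)=\max_P\big(|P|+\alpha((F\times H)-N[P])\big),
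\end{equation}
where $P$ ranges over the sets of the form described in the relevant part of that lemma. Up to permuting isomorphic factors, there are boundedly many such sets. In each case, $(F\times H)-N[P]$ is a disjoint union of boundedly many smaller instances. This is clear in case (b), and it follows from Theorem \ref{ThmStruct}(b) in case (a). All numbers involved have $O(n)$ digits, so the statement is proved.

Finally, $G^n$ is a disjoint union of graphs $G\times H$, where $H$ is a product of $n-1$ components of $G$. These components belong to $\mathcal F_1$, and the number of copies of each $H$ is a multinomial coefficient.
\end{proof}

The remaining case reduces to this one by a matching argument in the spirit of Nemhauser and Trotter \cite{NT}.

\begin{proof}[Proof of Theorem \ref{ThmExact} in general]
A vertex of $G^n$ with an isolated coordinate is isolated, so we may assume $G$ has no isolated vertices. Choose a nonempty independent set $A_1$ minimizing $\theta_1=|\partial A_1|/|A_1|$. If $\theta_1\leq 1$, put $B_1=\partial A_1$, delete $A_1\cup B_1$, and repeat in the remaining graph. This partitions $V(G)$ into \emph{classes} $A_1,B_1,\ldots,A_k,B_k,R$, where either $R$ is empty or $a(G[R])<1/2$. Minimality gives $0<\theta_1\leq\cdots\leq\theta_k\leq 1$.

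Pair $A_j$ with $B_j$, and pair $R$ with itself. A \emph{cell} is a nonempty product $X$ of $n$ classes, and $X^*$ is the cell obtained by replacing each class with its partner. We claim that
\begin{equation}\label{EqKernel}
\alpha(G^n)=\alpha(G[R]^n)+\frac12\sum_{X\neq R^n}\max\{|X|,|X^*|\}.
\end{equation}
The sum has polynomially many distinct terms, with multinomial multiplicities, so the claim implies the theorem.

By Hall's theorem in its fractional form, each class is joined to its partner by a random edge whose endpoints are uniformly distributed in the two classes. Hall's condition follows from the minimality of $\theta_j$ for $A_j$, and from Lemma \ref{LemDefect} for $R$. Taking products of these random edges, we see that every independent set $I$ satisfies $|I\cap X|/|X|+|I\cap X^*|/|X^*|\leq 1$. This proves the upper bound in \eqref{EqKernel}.

For the lower bound, define $\omega$ to be $1/\theta_j$ on $A_j$, $\theta_j$ on $B_j$, and $1$ on $R$. Every neighbor of $A_j$ lies in $B_1\cup\cdots\cup B_j$, so $\omega(u)\omega(v)\leq 1$ for each edge $uv$. Set $\omega(x)=\prod_i\omega(x_i)$, which equals $|X|/|X^*|$ on the cell $X$. Select all vertices with $\omega>1$, all vertices with $\omega=1$ whose first coordinate outside $R$ lies in some $A_j$, and a maximum independent set of $G[R]^n$. The number of selected vertices is the right side of \eqref{EqKernel}.

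Suppose two selected vertices are adjacent. Both have $\omega=1$, and they do not both lie in $R^n$. At the first coordinate where either leaves $R$, one of them lies in some $A_j$. The other then lies in some $B_\ell$ at that coordinate, so it was not selected. This contradiction proves \eqref{EqKernel}.
\end{proof}

\section{Concluding Remarks}

The assumption $\lambda>1$ in Theorem \ref{ThmStruct} is necessary. The graph $K_{2,1,1}$ has $a=1/2$. For odd $n$, the vertices of $K_{2,1,1}^n$ with most of their coordinates in the largest part form an independent set of measure $1/2$. It contains no nonempty set that depends on fewer than $n/2$ coordinates.

Our stability constants are independent of the number of factors, but they depend on the bound $m$ on the sizes of the factors, and we have not tried to optimize them. In particular, Corollary \ref{CorPrim} recovers the exponent in Theorem \ref{ThmAD} but not its explicit constant. It would be useful to have a version for primitive factors in which $m$ is replaced by quantitative measures of expansion and primitivity, since it could apply uniformly to products of large Kneser graphs.

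Theorem \ref{ThmStruct} reduces the classification of tight sets to products of two graphs, and it is natural to ask for an explicit description in that case. Finally, when $a(G)<1/2$, the recursion \eqref{EqRec} has only polynomially many states. We do not know whether the sequence $\alpha(G^n)$ must then satisfy a linear recurrence for all large $n$.

\end{document}
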